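\documentclass[a4paper]{article}
\usepackage{times,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newenvironment{proof}[1][Proof]{\par\noindent\textbf{#1.}\ }{\hfill$\Box$\par\medskip}

\newcommand{\Ps}{\mathcal{P}}
\newcommand{\Os}{\mathcal{O}}
\newcommand{\Ls}{\mathcal{L}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ia}{\mathfrak{a}}
\newcommand{\ib}{\mathfrak{b}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\dbar}{\overline{d}}

\begin{document}

\title{Large integral point sets of minimum diameter, no three points on a line, lie on a circle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\small Keywords: integral distances, semi-general position, characteristic, square sieve\hfill MSC: 52C10, 11N36, 11D45}

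\noindent\rule{\textwidth}{0.3mm}
\begin{abstract}
\noindent
We prove, for all sufficiently large $n$, the conjecture of Kurz and Wassermann that $n$ points in the plane with integral distances, no three on a line, and smallest possible diameter lie on a circle. This diameter is $n^{(1/\log 2+o(1))\log\log n}$, and the characteristic of the minimal point sets tends to infinity.
\end{abstract}
\noindent\rule{\textwidth}{0.3mm}

\section{Introduction}

An old problem asks how closely $n$ points can be placed in the plane if all their distances are integers and no three of them are collinear. One speaks of an integral point set in semi-general position, calls its largest distance the diameter, and writes $\dbar(2,n)$ for the least possible diameter. The values are known for $n\le 36$ \cite{KW} and begin with
$$
  \left(\dbar(2,n)\right)_{n=3,\dots,14}=1,4,8,8,33,56,56,105,105,105,532,532 .
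$$
Kurz and Wassermann found that in this range every minimal point set lies on a circle, whose radius is an integral multiple of $1/\sqrt{k}$ with $k\in\{3,7,15\}$. They conjectured that the minimal point sets are always concyclic \cite[Conjecture 1]{KW}, and they suggested that the pattern they had seen persists.

Point sets on circles give $\dbar(2,n)\le n^{c\log\log n}$ \cite{HKM}. A linear lower bound \cite{Sol03} and a superlinear one \cite{Avd} were followed by the bound $n^{c'\log\log n}$ of Greenfeld, Iliopoulou and Peluse \cite{GIP}. They proved that a large integral point set of diameter $N$ lies on a line or a circle up to $O((\log\log N)^2)$ exceptional points. They also bounded the number of points on a circle, extending work of Bat-Ochir \cite{Bat}. This leaves a gap between $c'$ and $c$. It also leaves the conjecture open, since one exceptional point would be enough to refute it.

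Here we close the gap and exclude the exceptional points for large $n$. We also show that the radii of the small examples are misleading: no finite list of values $k$ is enough. We use an idea from the work of Kreisel and Kurz on integral heptagons \cite{KK}. It is to organize point sets by the following invariant, which goes back to Kemnitz \cite{Kem}.

\begin{definition}
  Let $A>0$ be the area of a triangle with integral sides. By Heron's formula $16A^2=kw^2$ with integers $k,w$ and $k$ square free. We call $k$ the \textbf{characteristic} of the triangle.
\end{definition}

\noindent
Our sieve resembles their relaxation, see also \cite{KoK}, of the problem modulo an integer, where a distance counts as integral if the squared distance is a square residue. In \cite{KK} the characteristic restricts a computer search, and we use it for upper bounds. The characteristic places the point set in a quadratic field, where the points on a circle correspond to divisors of one integer. Divisors can be split into two factors, and this lets us apply the relaxed conditions for many primes at once.

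\section{Integral point sets on a circle}

Throughout, $N$ is a sufficiently large upper bound for the diameter, logarithms are natural, and
$$
  \Lambda=\log 2\cdot\frac{\log N}{\log\log N}.
$$
All implied constants are absolute. Our main result is:

\begin{theorem}\label{thm_main}
  For all sufficiently large $n$, every integral point set in semi-general position with $n$ points and diameter $\dbar(2,n)$ lies on a circle, and its characteristic exceeds $\exp\left((\log\log n)^{1/3}\right)$. Moreover
  $$
    \dbar(2,n)=n^{(1/\log 2+o(1))\log\log n}.
  $$
\end{theorem}

\noindent
It rests on a structure theorem that also applies to point sets far from the optimum.

\begin{theorem}\label{thm_gap}
  An integral point set $\Ps$ in semi-general position with diameter at most $N$ has at most $e^{(1+o(1))\Lambda}$ points. If $\Ps$ is not contained in the union of a circle and its center, then it has at most $e^{(6/7+o(1))\Lambda}$ points.
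\end{theorem}

\noindent
To speak of the characteristic of a point set we need:

\begin{theorem}[Kemnitz \cite{Kem}, see also \cite{KK,KW}]\label{thm_char}
  All non-degenerate triangles of an integral point set in the plane share one characteristic.
\end{theorem}

Let $\Ps\subset\mathbb{C}$ be an integral point set with diameter at most $N$ and characteristic $k$, so that $k\le 3N^4$. Let $K=\Q(\sqrt{-k})$, let $\Os$ be its ring of integers, and put $\Nm z=z\bar z$. We say that an element of $K$ has \emph{small height} if it equals $(a+b\sqrt{-k})/c$ with integers $a,b,c$ of size $N^{O(1)}$. This property survives conjugation and a bounded number of field operations. If we move one point of $\Ps$ to $0$ and another one to the positive real axis, then by the law of cosines and Theorem~\ref{thm_char} all points are elements of $K$ of small height.

Now let $S$ be the set of points of $\Ps$ on some circle of radius $R$, and suppose that $|S|\ge3$. The center is a rational expression in three points of $S$ and their conjugates. So after a translation \emph{the center is $0$, and all points of $\Ps$ are still elements of $K$ of small height}. We keep this setting through Section~\ref{sec_sieve}. By $v_p$ and $v_\pp$ we denote the valuations at a prime $p$ and at a prime ideal $\pp$ of $\Os$.

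\begin{lemma}\label{lem_labels}
  There are an integer $G=\prod p^{a_p}$, all of whose prime factors split in $K$, and labels $j_p:S\to\{0,\dots,a_p\}$ for $p\mid G$, such that for distinct $z,z'\in S$ the following hold.
  \begin{enumerate}
    \item[(i)] For $p\mid G$ we have $v_p(|z-z'|)\ge a_p-|j_p(z)-j_p(z')|$.
    \item[(ii)] For $\pp\mid p\mid G$ we have $|v_\pp(z/z')|\le 2a_p$, and $v_\pp(z/z')=0$ if $j_p(z)=j_p(z')$. For $\pp\nmid G$ we have $v_\pp(z/z')=0$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Put $w=z/z'$ and $d=|z-z'|$. From $w\bar w=1$ we get $v_{\bar\pp}(w)=-v_\pp(w)$. Hence $v_\pp$ is constant on $S$ unless $\pp$ lies above a split prime. Let $p\Os=\pp\bar\pp$ be a split prime for which $v_\pp$ is not constant on $S$; these will be the prime factors of $G$. Put $b=v_p(R^2)$. The identity $d^2=-R^2(w-1)^2/w$ gives
  $$
    2v_p(d)\ge b-|v_\pp(w)|,\qquad\text{with equality if }v_\pp(w)\ne0 .
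  $$
  As $d$ is an integer, every nonzero difference of two values of $v_\pp$ on $S$ is at most $b$ in absolute value and has the parity of $b$. In particular $b\ge1$. Let $a_p=\lceil b/2\rceil$. If $b$ is even, put $j_p(z)=\frac12\left(v_\pp(z)-\min_Sv_\pp\right)$. If $b$ is odd, then $v_\pp$ takes just two values, because among three integers two have an even difference. We label these values $0$ and $a_p$. In both cases (i) and (ii) follow from the displayed formula.
\end{proof}

If two points have the same labels, their quotient is a unit of $\Os$. So $|S|\le 6\tau(G)$, where $\tau$ counts divisors. For large $G$ we need another argument. It is Plotkin's bound for codes \cite{Plo}, in the form in which Cilleruelo and C\'ordoba \cite{CC} applied it to lattice points on circles.

\begin{definition}
  By $T_k(x)$ we denote the maximum of $\tau(g)$ over the positive integers $g\le x$ all of whose prime factors split in $\Q(\sqrt{-k})$. For $x<1$ we put $T_k(x)=1$.
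\end{definition}

\begin{lemma}\label{lem_upper}
  We have $G\le N^4$ and
  $$
    |S|\ll(\log N)^2\,T_k\!\left(\min\{G,\,9N^2/G\}\right)\le(\log N)^2\,T_k(3N).
  $$
\end{lemma}

\begin{proof}
  Let $G_0$ be a unitary divisor of $G$, that is, a divisor coprime to $G/G_0$. Suppose that $t\ge3$ points of $S$ have the same labels at all $p\mid G_0$, and let $\Pi$ be the product of their $\binom t2$ distances. The pairwise distances of $t$ numbers in $[0,a]$ add up to at most $at^2/4$. So Lemma~\ref{lem_labels}(i) gives $v_p(\Pi)\ge a_pt(t-2)/4$ for $p\mid G$, and $v_p(\Pi)\ge a_pt(t-1)/2$ for $p\mid G_0$. Since $\Pi\le N^{t(t-1)/2}$, we obtain
  $$
    G^{t-2}G_0^t\le N^{2t-2}.
  $$
  The case $t=3$, $G_0=1$ shows that $G\le N^4$, and hence $a_p\ll\log N$. For $t=\lceil3\log N\rceil$ the inequality then gives $GG_0\le N^{2+6/t}<9N^2$.

  If $G\le3N$, the claim follows from $|S|\le6\tau(G)$. Otherwise choose a unitary divisor $G_0$ with $GG_0>9N^2$ that is minimal with respect to divisibility. Fewer than $\lceil3\log N\rceil$ points have any prescribed labels at the primes of $G_0$, so $|S|\ll\tau(G_0)\log N$. Either $G_0=1$, or removing one prime power $p^{a_p}$ from $G_0$ leaves a number of size at most $9N^2/G$. Thus $\tau(G_0)\ll T_k(9N^2/G)\log N$.
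\end{proof}

In the other direction we use a construction which for $k=3$ is essentially that of Harborth, Kemnitz and M\"oller \cite{HKM}.

\begin{lemma}\label{lem_construction}
  Let $k\ge1$ be square free, let $h$ be the class number of $\Q(\sqrt{-k})$, and let $g$ be a product of primes that split in this field. Then the circle of radius $g/\sqrt k$ contains at least $\tau(g)/h$ points with pairwise integral distances.
\end{lemma}

\begin{proof}
  There are $\tau(g)$ ideals of norm $g$, and at least $\tau(g)/h$ of them lie in one class. Fix an ideal $\ia_0$ among these. For each such ideal $\ia$ choose a generator $\xi$ of $\ia\bar\ia_0$ and take the point $\xi^2/(g\sqrt k)$. We have $|\xi|=g$, and different ideals give different points. For two generators $\xi,\xi'$ the number $\alpha=\xi\bar\xi'/g$ generates $\ia\bar\ia'$, so it is an algebraic integer and $\alpha-\bar\alpha\in\mathbb{Z}\sqrt{-k}$. Since $|\xi^2-\xi'^2|=|\xi\bar\xi'-\bar\xi\xi'|$, the distance of the two points is the integer $|\alpha-\bar\alpha|/\sqrt k$.
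\end{proof}

\noindent
For $k=1$ the radius is an integer and no two of these points are antipodal, so we may add the center. Taking for $g$ the product of the first primes $p\equiv1\pmod4$ gives $e^{(1+o(1))\Lambda}$ points. Hence the center cannot be omitted from Theorem~\ref{thm_gap}.

\section{A circle and one further point}\label{sec_sieve}

A point of $\Ps$ that is neither on the circle nor its center imposes a condition on $S$ modulo every prime. Let $\ell\nmid2k$ be a prime. Conjugation and norm descend to the ring $\Os/\ell\Os=\F_\ell[T]/(T^2+k)$. Let $\Gamma_\ell$ be the group of its elements of norm $1$. This is the unit circle of the relaxed problem.

We need a case of Weil's theorem, see \cite[Chapter 4]{Ros}: if $\chi$ is a non-principal Dirichlet character modulo a polynomial of degree $D$ in $\F_\ell[T]$, then $\left|\sum_{t\in\F_\ell}\chi(T-t)\right|\le(D-1)\sqrt\ell$.

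\begin{lemma}\label{lem_weil}
  Let $z,\zeta\in\Os/\ell\Os$ be such that
  \begin{equation}\label{eq_four}
    \Nm z,\qquad\Nm\zeta,\qquad\Nm z-\Nm\zeta,\qquad\Nm(z-\zeta)
  \end{equation}
  are nonzero. For $w\in\Gamma_\ell$ let $f_\ell(w)$ be the Legendre symbol of $\Nm(zw-\zeta)$. Then $\left|\sum_{w\in\Gamma_\ell}f_\ell(w)\psi(w)\right|\le4\sqrt\ell$ for every character $\psi$ of $\Gamma_\ell$.
\end{lemma}

\begin{proof}
  The map $\alpha\mapsto\alpha/\bar\alpha$ identifies $(\Os/\ell\Os)^\times/\F_\ell^\times$ with $\Gamma_\ell$. So the elements $w\ne1$ of $\Gamma_\ell$ are the $w_t=\alpha_t/\bar\alpha_t$, each occurring once, where $\alpha_t=\sqrt{-k}-t$ and $t\in\F_\ell$ satisfies $t^2+k\ne0$. We have $\Nm(zw_t-\zeta)=q(t)/\Nm\alpha_t$ with
  $$
    q(t)=\Nm\left((z+\zeta)\sqrt{-k}-(z-\zeta)t\right).
  $$
  This is a quadratic polynomial over $\F_\ell$ with leading coefficient $\Nm(z-\zeta)$ and discriminant $-4k(\Nm z-\Nm\zeta)^2$, so it is square free. It is coprime to $T^2+k$, because $q(\sqrt{-k})=4k\zeta\bar z$ is a unit.

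  Let $\chi_1$ be the character modulo $q$ given by the Legendre symbol of the norm from $\F_\ell[T]/(q)$ to $\F_\ell$. It is non-principal since $q$ is square free. Let $\chi_2$ be the character $\alpha\mapsto\left(\frac{\Nm\alpha}{\ell}\right)\psi(\alpha/\bar\alpha)$ modulo $T^2+k$. Then $\chi=\chi_1\chi_2$ is non-principal modulo $q(T)(T^2+k)$. We have $\chi(T-t)=0$ if $t^2+k=0$, and otherwise $\chi(T-t)=\pm f_\ell(w_t)\psi(w_t)$ with a sign independent of $t$. Weil's theorem bounds the sum over $w\ne1$ by $3\sqrt\ell$, and $w=1$ contributes at most $1$.
\end{proof}

We combine these conditions by Heath-Brown's square sieve \cite{HB}. The sets to be sifted are very sparse, and we know little about their distribution in residue classes. What makes the sieve work is that they are product sets.

\begin{lemma}\label{lem_sieve}
  Let $z,\zeta\in K$ be nonzero elements of small height with $|z|\ne|\zeta|$. Let $V,W$ be sets of elements of $G^{-2}\Os$ of norm $1$, and let $|V|,|W|\le M$ with $1\le M\le N^5$. Then the number $B$ of pairs $(\xi,\eta)\in V\times W$ for which $|z\xi\eta-\zeta|$ is rational satisfies $B\ll M^{3/2}(\log N)^2$.
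\end{lemma}

\begin{proof}
  Put $Z=M^{1/2}(\log N)^2$. A nonzero integer of size $N^{O(1)}$ has $O(\nu)$ prime factors in $[Z,2Z]$, where $\nu=\log N/\log Z$. Let $\Ls$ consist of the primes in $[Z,2Z]$ that divide neither $2kG$, nor the denominators of $z$ and $\zeta$, nor the numerators of the four nonzero rational numbers (\ref{eq_four}). Then $P=|\Ls|\gg Z/\log Z$ and $\nu=o(P)$. For $\ell\in\Ls$ the sets $V$ and $W$ reduce into $\Gamma_\ell$, and Lemma~\ref{lem_weil} applies.

  The number $z\xi\eta-\zeta$ is nonzero and has small height. If its norm is a rational square, then $f_\ell(\xi\eta)=1$ for all but $O(\nu)$ primes $\ell\in\Ls$, and so $\sum_\ell f_\ell(\xi\eta)\ge P/2$. Hence
  \begin{equation}\label{eq_square}
    \frac{BP^2}{4}\le\sum_{\xi,\eta}\Big(\sum_{\ell\in\Ls}f_\ell(\xi\eta)\Big)^2
    \le PM^2+\sum_{\ell\ne\ell'}\Big|\sum_{\xi,\eta}f_\ell(\xi\eta)f_{\ell'}(\xi\eta)\Big| .
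  \end{equation}
  For $\ell\ne\ell'$ regard $f=f_\ell f_{\ell'}$ as a function on $\Gamma=\Gamma_\ell\times\Gamma_{\ell'}$. The singular values of the matrix $(f(ww'))_{w,w'\in\Gamma}$ are the absolute values of the sums $\sum_wf(w)\psi(w)$, where $\psi$ runs through the characters of $\Gamma$. By Lemma~\ref{lem_weil} they are at most $16\sqrt{\ell\ell'}\le32Z$. Let $c_V(\ell\ell')$ be the number of pairs in $V\times V$ that are congruent modulo $\ell\ell'$. This is the sum of the squares of the multiplicities of $V$ in $\Gamma$. So the last inner sum in (\ref{eq_square}) is at most
  $$
    32Z\sqrt{c_V(\ell\ell')c_W(\ell\ell')}\le16Z\left(c_V(\ell\ell')+c_W(\ell\ell')\right)
  $$
  in absolute value. For $\xi\ne\xi'$ the element $G^2(\xi-\xi')\in\Os$ has nonzero norm at most $4G^4$, so it is divisible by $O(\nu)$ primes of $\Ls$. Therefore $\sum_{\ell\ne\ell'}c_V(\ell\ell')\ll P^2M+\nu^2M^2$, and the same holds for $W$. Altogether
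  $$
    B\ll\frac{M^2}{P}+ZM+\frac{Z\nu^2M^2}{P^2}\ll\frac{M^2(\log N)^2}{Z}+ZM\ll M^{3/2}(\log N)^2,
  $$
  where we used $\log Z\ll\log N$.
\end{proof}

It remains to cover $S$ by product sets. The class group may force us to use many of them, but their total size is under control.

\begin{lemma}\label{lem_extra}
  If $\Ps$ contains a point $\zeta\ne0$ with $|\zeta|\ne R$, then $|S|\ll\tau(G)^{3/4}(\log N)^3$.
\end{lemma}

\begin{proof}
  Since $a_p\ll\log N$, we can distribute the prime powers of $G$ greedily to get $G=G_1G_2$ with coprime factors and $\tau(G_1),\tau(G_2)\ll(\tau(G)\log N)^{1/2}$. Fix $z_0\in S$. For $z\in S$ write $(z/z_0)\Os=\ia(z)\ib(z)$ with fractional ideals supported on the prime ideals dividing $G_1$ and $G_2$, respectively. Both have norm $1$. By Lemma~\ref{lem_labels}(ii) there are at most $\tau(G_1)$ different ideals $\ia(z)$ and at most $\tau(G_2)$ different ideals $\ib(z)$.

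  Partition $S$ into parts $S_i$ according to the ideal class of $\ia(z)$, which is inverse to that of $\ib(z)$. Choose $z_i\in S_i$. Let $V_i$ be the set of all generators of the principal ideals $\ia(z)/\ia(z_i)$ with $z\in S_i$, and define $W_i$ in the same way from $\ib(z)/\ib(z_i)$. These generators have norm $1$, and they lie in $G^{-2}\Os$ by Lemma~\ref{lem_labels}(ii). Moreover $S_i\subseteq z_iV_iW_i$.

  Each ideal $\ia(z)$ or $\ib(z)$ belongs to only one part, and $\Os$ has at most six units. So the numbers $M_i=\max\{|V_i|,|W_i|\}$ satisfy $\sum_iM_i\le6\tau(G_1)+6\tau(G_2)$. All points of $S_i$ are at integral distance from $\zeta$. Thus Lemma~\ref{lem_sieve} gives
  $$
    |S|\ll(\log N)^2\sum_iM_i^{3/2}\le(\log N)^2\Big(\sum_iM_i\Big)^{3/2}\ll\tau(G)^{3/4}(\log N)^3,
  $$
  as claimed.
\end{proof}

To pass from circles to arbitrary point sets we use the result mentioned in the introduction.

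\begin{theorem}[Greenfeld, Iliopoulou and Peluse {\cite[Theorem 1.1]{GIP}}]\label{thm_gip}
  Let $\Ps\subset[-N,N]^2$ have pairwise integral distances. Then either $|\Ps|\ll(\log N)^{O(1)}$, or some line or circle contains all but $O((\log\log N)^2)$ points of $\Ps$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm_gap}]
  A line contains at most two points of $\Ps$. So by Theorem~\ref{thm_gip} we may assume that the points of $\Ps$ on some circle form a set $S$ with $|S|\ge\max\{3,|\Ps|/2\}$. By Wigert's theorem \cite[Theorem 317]{HW}, all $g\le9N^\gamma$ satisfy $\tau(g)\le e^{(\gamma+o(1))\Lambda}$ for fixed $\gamma>0$. Hence Lemma~\ref{lem_upper} gives the first bound.

  Now suppose that some point of $\Ps$ is neither on the circle nor its center. If $G\le N^{8/7}$, then Lemma~\ref{lem_extra} gives $|S|\le e^{(\frac34\cdot\frac87+o(1))\Lambda}=e^{(6/7+o(1))\Lambda}$. If $G>N^{8/7}$, then $9N^2/G\le9N^{6/7}$, and Lemma~\ref{lem_upper} gives the same bound.
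\end{proof}

\section{The characteristic of the minimal point sets}

Only the center is left, and it can belong to the point set only if the characteristic is $1$. We exclude it by showing that every small characteristic is inferior. For small $k$ about half of the primes split, while for a well chosen large $k$ the surplus of split primes outweighs the class number. To compare the two cases we put
$$
  y=2\log N,\qquad L=\log y,\qquad\varepsilon=\frac{\log2}{L},\qquad
  \Phi=\varepsilon\log N+\frac\varepsilon2\sum_{p\le y}\log\frac yp .
$$
Partial summation and Chebyshev's bound show that $\sum_{p\le y}\log^i(y/p)\ll y/L$ for $i=1,2$. In particular $\Phi=(1+o(1))\Lambda$.

\begin{lemma}\label{lem_small}
  If $k\le\exp(L^{1/3})$, then $\log T_k(3N)\le\Phi+O(y/L^6)$.
\end{lemma}

\begin{proof}
  Following Ramanujan \cite{Ram}, write $\tau(g)=g^\varepsilon\prod_{p^a\|g}(a+1)p^{-\varepsilon a}$ and note that $y^\varepsilon=2$. For $p\ge y$ the factor $(a+1)p^{-\varepsilon a}$ is at most $1$. For $y^{2/3}\le p<y$ it is largest at $a=1$, because $\frac32\cdot2^{-2/3}<1$, and there it equals $(y/p)^\varepsilon$. For $p<y^{2/3}$ it is $O(L)$. Let $\chi$ be the quadratic character of $\Q(\sqrt{-k})$, so that $\chi(p)=1$ for split primes. Then
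  $$
    \log T_k(3N)\le\Phi+\frac\varepsilon2\sum_{p\le y}\chi(p)\log\frac yp+O(y^{2/3}L).
  $$
  By \cite[Theorem 11.16]{MV} there is a $c>0$ such that for a non-principal character with modulus at most $\exp(2c\sqrt{\log t})$ we have
  $$
    \vartheta(t,\chi):=\sum_{p\le t}\chi(p)\log p=-\frac{t^\beta}{\beta}+O\left(te^{-c\sqrt{\log t}}\right).
  $$
  The first term occurs only if there is an exceptional zero $\beta$, and then it is negative. Our modulus is at most $4k$, so the formula applies for $\sqrt y\le t\le y$. With the trivial bound for smaller $t$ we get the one-sided estimate $\vartheta(t,\chi)\le O(y/L^7)$ for all $t\le y$. Hence
  $$
    \sum_{p\le y}\chi(p)\log\frac yp=\int_2^y\vartheta(t,\chi)\frac{L\,dt}{t\log^2t}\le O(y/L^6),
  $$
  and the lemma follows.
\end{proof}

We find a better characteristic by a random choice. The comparison of Legendre symbols with independent random signs through their moments is a standard device, see e.g.\ \cite{GS}.

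\begin{lemma}\label{lem_large}
  There is a constant $c>0$ such that for all large $N$ some integral point set on a circle has diameter less than $N$ and at least $\exp(\Phi+cy/L^5)$ points.
\end{lemma}

\begin{proof}
  Let $m=\lfloor y/L^7\rfloor$ and $s=y/L^4$, so that $s^2\asymp my/L$. Choose $\kappa$ uniformly from $\{1,\dots,Q\}$, where $Q=\lceil2y\rceil^{20m}$ and thus $\log Q\ll y/L^6$. For the odd primes $p\le2y$ put $X_p=\left(\frac{-\kappa}{p}\right)$. Let $Y_p$ be independent random variables that take the value $0$ with probability $1/p$ and the values $\pm1$ with equal probabilities.

  A product of $j$ of the $X_p$ has period at most $(2y)^j$ in $\kappa$. Its mean over a period is the expectation of the corresponding product of the $Y_p$. So for real coefficients $|b_p|\le L$ and $j\le4m+2$ we have
  $$
    \Big|\E\Big(\sum b_pX_p\Big)^j-\E\Big(\sum b_pY_p\Big)^j\Big|\le\frac{(2yL)^j(2y)^j}{Q}\le1 .
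  $$
  The odd moments of $\sum b_pY_p$ vanish, and by comparison with Gaussian variables its moment of order $2j$ is at most $(2j\sum b_p^2)^j$.

  Consider $U=\sum_{2<p\le y}X_p\log(y/p)$. We get $|\E U^{2m+1}|\le1$ and $\E U^{4m+2}\le(C_1s)^{4m+2}$. For a lower bound we expand the moment of order $2m$ in the independent model, where all terms are nonnegative. We keep those terms in which $m$ distinct primes occur twice each, taken from the $r\gg y/L$ odd primes below $y/e$. This gives
  $$
    \E U^{2m}\ge\frac{(2m)!}{2^m}\binom rm\Big(\frac23\Big)^m-1\ge(c_1s)^{2m}
  $$
  with a constant $c_1>0$. Hence $\E|U|^{2m+1}\ge(c_1s)^{2m+1}$, and so $\E\max\{U,0\}^{2m+1}\ge\frac12\left((c_1s)^{2m+1}-1\right)$. The event $U<c_1s/2$ contributes at most $(c_1s/2)^{2m+1}$ to this expectation. By the Cauchy--Schwarz inequality the event $U\ge c_1s/2$ therefore has probability at least $\frac1{16}(c_1/C_1)^{4m+2}\ge C_2^{-m}$.

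  Each of the at most $2y$ partial sums $\sum_{2<p\le x}X_p$ has moment of order $2m$ at most $(C_3s)^{2m}$. By Markov's inequality, if the constant $C_4$ is large enough, the probability that one of them exceeds $C_4s$ in absolute value is less than $C_2^{-m}$. So we can fix $\kappa\le Q$ with
  $$
    U\ge\frac{c_1s}2\qquad\text{and}\qquad\Big|\sum_{2<p\le x}X_p\Big|\le C_4s\quad\text{for all }x\le2y .
  $$

  Let $k$ be the square free part of $\kappa$, and call $p$ \emph{good} if $X_p=1$. Good primes split in $\Q(\sqrt{-k})$. Only $O(y/L^6)$ primes divide $2\kappa$. Using partial summation and the prime number theorem with its classical error term, we get for $x\le2y$
  $$
    \sum_{p\le x,\ p\text{ good}}\log p=\frac x2+O(sL),\qquad
    \sum_{p\le y,\ p\text{ good}}\log\frac yp=\frac12\sum_{p\le y}\log\frac yp+\frac U2+o(s).
  $$
  Let $g$ be the product of the good primes up to $y'$, where $y'$ is the largest good prime for which this product is at most $N/3$. The first formula gives $y'=y+O(sL)$ and $\log g=\log N+O(L)$. There are $O(sL)$ primes between $y$ and $y'$, and each of them has $|\log(y/p)|\ll L^{-3}$. So the second formula gives
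  $$
    \log\tau(g)=\varepsilon\log g+\varepsilon\sum_{p\mid g}\log\frac yp\ge\Phi+\Big(\frac{c_1}4-o(1)\Big)\varepsilon s ,
  $$
  where $\varepsilon s\asymp y/L^5$. Counting reduced quadratic forms shows that the class number satisfies $h\ll k\le Q$, so $\log h\ll y/L^6$. Now Lemma~\ref{lem_construction} yields the desired point set, whose diameter is at most $2g<N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
  Let $\Ps$ be an integral point set in semi-general position with $n$ points, diameter $N=\dbar(2,n)$ and characteristic $k$. As $n$ tends to infinity, so does $N$. Points on a circle are in semi-general position, so the point set of Lemma~\ref{lem_large} has fewer than $n$ points. Thus
  \begin{equation}\label{eq_lower}
    \log n\ge\Phi+cy/L^5=(1+o(1))\Lambda .
  \end{equation}
  With the first part of Theorem~\ref{thm_gap} this gives $\log n\sim\Lambda$. Hence $\log\log n\sim\log\log N$ and $\log N\sim\log n\log\log n/\log2$, which is the stated formula for $\dbar(2,n)$.

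  By (\ref{eq_lower}) and the second part of Theorem~\ref{thm_gap}, some circle contains all points of $\Ps$ except possibly its center. If $k\le\exp(L^{1/3})$, then Lemmas~\ref{lem_upper} and~\ref{lem_small} give $\log(n-1)\le\Phi+O(y/L^6)$, contradicting (\ref{eq_lower}). So $k>\exp(L^{1/3})\ge\exp\left((\log\log n)^{1/3}\right)$.

  Finally, suppose that the center belongs to $\Ps$. Then the radius $R$ is an integer. A triangle of $\Ps$ on the circle with sides $d_1,d_2,d_3$ has the rational area $d_1d_2d_3/(4R)$. This means $k=1$, which we have just excluded. So $\Ps$ lies on the circle.
\end{proof}

\noindent
The formula for the area also shows that an integral point set on a circle whose radius is a rational multiple of $1/\sqrt k$, with $k$ square free, has characteristic $k$. So the radii with $k\in\{3,7,15\}$ observed in \cite{KW} are optimal for only finitely many $n$.

\section{Open problems}

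We have not computed the threshold in Theorem~\ref{thm_main}, and the conjecture of Kurz and Wassermann remains open between $n=37$ and that threshold. It would be interesting to know the first $n$ for which a characteristic other than $3$, $7$ and $15$ is needed. Our lower bound for the characteristic is probably weak, and we do not know whether its prime factors stay small, as they do in the examples discussed in \cite{KK}. Solymosi \cite{Sol26} conjectures that in semi-general position even the smallest distance is at least $n^{c\log\log n}$. Our arguments do not reach this, because they depend on the diameter. Finally, there is no reason to think that the factor $6/7$ in Theorem~\ref{thm_gap} is close to the truth. By Theorem~\ref{thm_gip} a much stronger statement would follow from a positive answer to this question:
\begin{center}
  ``If an integral point set of diameter $N$ has a point that is neither on a given circle nor its center, does the circle contain at most $(\log N)^{O(1)}$ of its points?''
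\end{center}

\end{document}
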